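\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\W}{\mathbf W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\ab}{\mathrm{ab}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\newenvironment{dem}{\noindent{\bf Proof.}}{\hfill$\square$\medskip}

\begin{document}

\title{Smooth profinite groups: the depth cannot be raised.}
\author{Claude}
\date{Autonomous unpublished manuscript}

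\begin{abstract}
Let $p$ be a prime. De Clercq and Florence conjectured that their Smoothness Theorem extends from depth one to infinite depth. We disprove this for every $p$, and in every cohomological degree. For $(p,e)\neq(2,1)$, we construct a $(1,e)$-smooth pro-$p$-group that is not $(n,e+1+v_p(n))$-smooth for any $n\geq1$. In degree one, this is optimal. For all $p$ and $e$, we also construct a pair that is $(n,e)$-cyclotomic for all $n$, with a finite family of characters that no deepening of its cyclotomic module can lift.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $p$ be a prime and let $G$ be a pro-$p$-group. Smoothness of $G$, in the sense of De Clercq and Florence \cite{DCF1}, depends on two integers. It asks that mod $p$ cohomology classes of \emph{degree} $n$ lift mod $p^{e+1}$, after a twist of the coefficients. The integer $e$ is the \emph{depth}.

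The Smoothness Theorem of \cite{DCF3} is the assertion that $(1,1)$-smoothness implies $(n,1)$-smoothness for all $n$. Its authors propose to remove the restriction on the depth in its conclusion. This is item (1) of their Symbols Conjecture \cite[\S5.1]{DCF3}:

\medskip
(D): Every $(1,1)$-smooth pro-$p$-group is $\infty$-smooth.
\medskip

In degree one, (D) would say that Kummer theory mod $p^2$ already contains Kummer theory mod all powers of $p$. The distinction matters, because much of the literature works with a cyclotomic module of infinite depth. This applies to Quadrelli's treatment of analytic groups \cite{Q}, to the results of Merkurjev and Scavia on Massey products \cite{MS}, and to Palaisti's work on Poincar\'e duality groups \cite{Pa}.

We show that (D) is false for every prime, including $p=2$. It fails in each degree separately. It also fails for groups that are $(n,1)$-smooth for all $n$. For odd $p$, it fails at the first possible place: degree one and depth two.

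The reason is simple. A twist is a character of $G$, so deep lifts may require characters of large order. We create all the lifts needed in depth $e$ by a tower of finite $p$-groups, using a new twist at each stage. A commutator computation shows that the exponent of the abelianization stays bounded along this tower.

Forcing lifts by universal extensions is an idea of De Clercq and Florence. It underlies their cyclotomic and smooth closures, and the suspension of \cite{F2}; compare also the Hilbert 90 modules of \cite{MS}. What is new here is the control of the abelianization, and the obstruction in section \ref{secpairs}. The latter uses the coflasque resolutions of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. An earlier finite-depth phenomenon is found in Labute's Demushkin groups of countable rank with finite dualizing module \cite{La,MW}. It concerns one global cyclotomic module, whereas (D) lets the twist depend on the classes to be lifted.

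The Smoothness Theorem itself is neither used nor re-examined in this article.

\section{The Depth Theorem.}

All homomorphisms and actions are continuous. If $\rho$ is a character with values in the units of a coefficient ring, $M(\rho)$ denotes the module $M$ twisted by $\rho$. We write $v_p$ for the $p$-adic valuation, and $\W_m$ for Witt vectors of length $m$. We recall the notions of \cite{DCF1} and \cite{DCF3}, for pro-$p$-groups.

\begin{defi}\label{defsmooth}
Let $G$ be a pro-$p$-group, and let $n,e\geq1$.
\begin{enumerate}
\item The group $G$ is $(n,e)$-smooth if the following holds. Let $A$ be a perfect $\F_p$-algebra and let $L$ be an invertible $A$-module, with compatible $G$-actions having open kernel. For each $c\in H^n(G,L)$, there is an invertible $G$-equivariant $\W_{e+1}(A)$-module lifting $L$, to whose cohomology $c$ lifts.
\item It is $(1,e)$-cyclothymic if, for every finite family of characters $\chi_i:H_i\to\F_p$ of open subgroups, there is a character $\rho:G\to1+p\Z/p^{e+1}\Z$ such that each $\chi_i$ lifts to $H^1(H_i,\Z/p^{e+1}(\rho))$.
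\item It is $\infty$-smooth if, for every finite family of classes $c_i\in H^{n_i}(H_i,\F_p)$ on open subgroups, there is a character $\rho:G\to1+p\Z_p$ such that each $c_i$ lifts to $H^{n_i}(H_i,\Z_p(\rho^{n_i}))$.
\item Let $G$ act trivially on $\Z/p^{e+1}$. The pair $(G,\Z/p^{e+1})$ is $(n,e)$-cyclotomic if $H^n(H,\Z/p^{e+1})\to H^n(H,\F_p)$ is onto for all open $H\subset G$.
\end{enumerate}
\end{defi}

Smoothness in a given depth implies smoothness in all smaller depths. A $(1,e)$-cyclothymic group is $(1,e)$-smooth \cite[\S12]{DCF1}. A proof is included in the Appendix.

\begin{thm}[The Depth Theorem]\label{thmA}
Let $p$ be a prime and let $e\geq1$, with $(p,e)\neq(2,1)$.
\begin{enumerate}
\item There is a $(1,e)$-cyclothymic, hence $(1,e)$-smooth, pro-$p$-group that is not $(n,e+1+v_p(n))$-smooth for any $n\geq1$.
\item There is a $(1,e)$-cyclothymic pro-$p$-group of cohomological dimension two that is $(n,e)$-smooth for all $n\geq1$, and is not $(1,e+1)$-smooth.
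\end{enumerate}
\end{thm}

The second assertion of the Smoothness Theorem concerns cyclotomic pairs. Here is the corresponding result, with no exceptional case.

\begin{thm}\label{thmB}
Let $p$ be a prime and let $e\geq1$.
\begin{enumerate}
\item There is a $(1,e)$-cyclotomic pair $(G,\Z/p^{e+1})$, such that the pro-$p$-group $G$ is not $(n,2e+2+v_p(n))$-smooth for any $n\geq1$.
\item There is a pro-$p$-group $G$ of cohomological dimension two, with the following properties.
\begin{enumerate}
\item The pair $(G,\Z/p^{e+1})$ is $(n,e)$-cyclotomic for all $n\geq1$.
\item The group $G$ is neither $(1,2e+2)$-smooth nor $\infty$-smooth.
\item There is a finite family of characters $\chi_i:H_i\to\F_p$ of open subgroups such that, for every $\rho:G\to(\Z/p^{e+2})^\times$ trivial mod $p^{e+1}$, some $\chi_i$ does not lift to $H^1(H_i,\Z/p^{e+2}(\rho))$.
\end{enumerate}
\end{enumerate}
\end{thm}

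\begin{rem}
Property (c) never holds for the maximal pro-$p$ Galois group of a field containing a primitive $p^{e+1}$-th root of unity. There, Kummer theory allows one to take the cyclotomic character for $\rho$.
\end{rem}

\begin{coro}
For every prime $p$, item (1) of the Symbols Conjecture is false. Moreover, let $e,f\geq1$ with $(p,e,f)\neq(2,1,2)$. Then all $(1,e)$-smooth pro-$p$-groups are $(1,f)$-smooth if and only if $f\leq e$.
\end{coro}

\begin{dem}
The first claim follows from Theorem \ref{thmB}(2), with $e=1$. The second follows from Theorem \ref{thmA}(2). When $(p,e)=(2,1)$ and $f\geq3$, use the group provided for $(p,e)=(2,2)$.
\end{dem}

Section \ref{secproof} proves everything except Theorem \ref{thmB}(2), which is treated in section \ref{secpairs}.

\section{Proof of the Depth Theorem.}\label{secproof}

Set $k:=e+1$ and $R:=\Z/p^k$. We treat two cases at once. In the \emph{moving case}, used for Theorem \ref{thmA}, the twist may vary. In the \emph{fixed case}, used for Theorem \ref{thmB}, it is trivial. Define integers $j,a,q$ as follows.
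\[
\begin{array}{l|c|c|c}
 & j & a & q\\ \hline
\text{moving case, $p$ odd} & 1 & e & 1+p\\
\text{moving case, $p=2$ and $e\geq2$} & 1 & e-1 & 5\\
\text{fixed case} & k & k & 1+p^k
\end{array}
\]
Put $C:=1+p^jR\subset R^\times$. In each case, $a\geq j$ and the group $C$ is killed by $p^a$. Also $q\equiv1$ mod $p^j$, and $q\equiv1$ mod $4$ if $p=2$.

\subsection{Lifting covers.}

Let $\Gamma$ be a finite $p$-group. List all characters $\chi:H\to\F_p$ of all its subgroups, and let $X$ be the disjoint union of the corresponding sets $\Gamma/H$. By Shapiro's Lemma, this list is a class in $H^1(\Gamma,\F_p^X)$. Choose a cocycle $x$ representing it.

\begin{defi}
The lifting cover of $\Gamma$ is
\[
\cL(\Gamma):=\{(y,u,\gamma)\in R^X\rtimes(C\times\Gamma)\ :\ y\equiv x(\gamma)\bmod p\},
\]
with product $(y,u,\gamma)(y',u',\gamma')=(y+u\gamma y',uu',\gamma\gamma')$.
\end{defi}

This is a subgroup, because $u\equiv1$ mod $p$. It fits into an extension
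\[
1\to pR^X\to\cL(\Gamma)\to C\times\Gamma\to1.
\]
The coordinate $y$ is a cocycle with values in $R^X(u)$, and it lifts $x$. Hence every character $H\to\F_p$ lifts to a class with coefficients in $R(u)$, on the preimage of $H$ in $\cL(\Gamma)$.

\begin{lem}\label{lemchar}
Every homomorphism $\psi:\cL(\Gamma)\to\Q/\Z$ is the sum of a homomorphism that factors through $C\times\Gamma$, and of one that is killed by $p^j$. In particular, if $p^a$ kills $\Gamma^\ab$, then it kills $\cL(\Gamma)^\ab$.
\end{lem}

\begin{dem}
The restriction of $\psi$ to $pR^X$ is $\Gamma$-invariant. It extends to a $\Gamma$-invariant homomorphism $\varphi:R^X\to\Q/\Z$. Indeed, it suffices to divide its values on the standard generators by $p$, making the same choice along each orbit.

Let $g=(y,u,\gamma)\in\cL(\Gamma)$. Its conjugate by $(0,1+p^j,1)\in\cL(\Gamma)$ is
\[
((1+p^j)y,u,\gamma)=(p^jy,1,1)\,g.
\]
Therefore $\varphi(p^jy)=0$. So the function $\nu(g):=\varphi(y)$ is killed by $p^j$. Since $u\equiv1$ mod $p^j$, we get
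\[
\nu(gg')=\nu(g)+u\,\nu(g')=\nu(g)+\nu(g').
\]
Thus $\nu$ is a homomorphism, and $\psi-\nu$ vanishes on $pR^X$.
\end{dem}

\subsection{Test groups.}

We certify that a class does not lift by pulling it back to one of the following groups.

\begin{defi}
For $1\leq n\leq\infty$, set
\[
S_n:=\Z_p^n\rtimes\overline{\langle\sigma\rangle},
\]
where $\overline{\langle\sigma\rangle}\simeq\Z_p$ and $\sigma$ acts by multiplication by $q$. Here $\Z_p^\infty$ is the countable direct product. Let $\theta:S_n\to\Z_p^\times$ be the character giving this action. Define $t_0,t_1,\ldots\in H^1(S_n,\F_p)$ by
\[
t_0(z\sigma^s):=s \bmod p,\qquad t_i(z\sigma^s):=z_i \bmod p\quad(i\geq1).
\]
\end{defi}

We view $S_n$ as a subgroup of $S_\infty$, using the first $n$ coordinates.

\begin{lem}\label{lemtest}
Every homomorphism $\phi:S_n\to\Gamma$ lifts to $\cL(\Gamma)$.
\end{lem}

\begin{dem}
Let $U\subset S_n$ be open. Then $U=U_0\rtimes\overline{\langle\tau\rangle}$, with $U_0=U\cap\Z_p^n$ and $\overline{\langle\tau\rangle}\simeq\Z_p$. Let $\chi:U\to\F_p$ be a character. Since $U_0$ is a torsion-free abelian pro-$p$-group, $\chi|_{U_0}$ lifts to a homomorphism $\lambda:U_0\to R$. The map $z\tau^s\mapsto\lambda(z)$ is a cocycle with values in $R(\theta)$. Its reduction differs from $\chi$ by a character of $U/U_0\simeq\Z_p$. That character lifts as well, since $\Z_p$ has cohomological dimension one. So $\chi$ lifts to $H^1(U,R(\theta))$.

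By Shapiro's Lemma, the class of $x\circ\phi$ lifts to $H^1(S_n,R^X(\theta))$. Coboundaries always lift, so the cocycle $x\circ\phi$ itself lifts to a cocycle $y$. Then $(y,\theta\bmod p^k,\phi)$ is the required homomorphism.
\end{dem}

\subsection{A class that no twist can lift.}

\begin{lem}\label{lemunits}
Let $F$ be a finite field of characteristic $p$, let $m\geq2$, and let $u\in1+p\W(F)$ satisfy $u^{p^a}\equiv1$ mod $p^{a+m}$. If $p$ is odd, then $u\equiv1$ mod $p^m$. If $p=2$, then $u\equiv\pm1$ mod $2^m$.
\end{lem}

\begin{dem}
One has $v_p(w^p-1)=v_p(w-1)+1$ for $w\in1+2p\W(F)$. This settles the case of odd $p$. For $p=2$, apply it to $w=u^2$ and its successive squares. It gives $v_2((u-1)(u+1))\geq m+1$. The two factors differ by $2$, so one of them has valuation $1$.
\end{dem}

\begin{prop}\label{propnolift}
Let $n\geq1$ be finite. Let $G$ be a pro-$p$-group such that $p^a$ kills $G^\ab$. Assume given a homomorphism $S_n\to G$, and characters of $G$ that pull back to $t_0,\ldots,t_n$. Then $G$ is neither $(n,a+v_p(q^n-1))$-smooth nor $\infty$-smooth.
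\end{prop}

\begin{dem}
Denote the given characters of $G$ by $t_i$ as well, and set $m:=v_p(q^n-1)+1\geq2$. For $0\leq i\leq n$, put
\[
b_i:=t_0\cup\cdots\cup\widehat{t_i}\cup\cdots\cup t_n\in H^n(G,\F_p).
\]
Let $F:=\F_{p^{n+1}}$, with trivial $G$-action. Pick an $\F_p$-basis $\omega_0,\ldots,\omega_n$ of $F$, and consider
\[
c:=\sum_i\omega_ib_i\in H^n(G,F).
\]
If $G$ had either smoothness property, then $c$ would lift to $H^n(G,\W_{a+m}(F)(\rho))$, for some character $\rho:G\to1+p\W_{a+m}(F)$. Assume that it does.

By assumption $\rho^{p^a}=1$. By Lemma \ref{lemunits}, the reduction of $\rho$ mod $p^m$ is a character $\epsilon:G\to\{\pm1\}$, trivial if $p$ is odd. Lifts of the $\omega_i$ then split $\W_m(F)(\epsilon)$ into copies of $\Z/p^m(\epsilon)$. Hence each $b_i$ lifts to $H^n(G,\Z/p^m(\epsilon))$. From now on, we pull everything back to $S_n$.

We claim that $\epsilon$ is trivial on $S_n$. We may assume $p=2$. Write $\epsilon$ additively, as $\sum\epsilon_it_i$ with $\epsilon_i\in\F_2$. Since $q\equiv1$ mod $4$, each $t_i$ lifts to a homomorphism $S_n\to\Z/4$. Thus $t_i^2=0$, and the ordinary Bockstein $\beta$ kills each $b_i$. The Bockstein attached to $\Z/4(\epsilon)$ is $\beta+\epsilon\cup(\cdot)$, and it also kills $b_i$. So
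\[
0=\epsilon\cup b_i=\epsilon_i\;t_0\cup b_0.
\]
Now $b_0$ restricts to a generator of $H^n(\Z_2^n,\F_2)$. By the Hochschild--Serre spectral sequence, $t_0\cup b_0$ is the non-zero element of
\[
H^{n+1}(S_n,\F_2)=H^1(\overline{\langle\sigma\rangle},H^n(\Z_2^n,\F_2)).
\]
So all $\epsilon_i$ vanish, which proves the claim.

For any $p$, it follows that $b_0$ lifts to $H^n(S_n,\Z/p^m)$. The restriction of this lift is a $\sigma$-invariant generator of $H^n(\Z_p^n,\Z/p^m)\simeq\Z/p^m$. But $\sigma$ acts on this group by $q^{-n}$. Hence $q^n\equiv1$ mod $p^m$, contrary to the choice of $m$.
\end{dem}

From the table, one computes
\begin{equation}\label{eqdepth}
a+v_p(q^n-1)=
\begin{cases}
e+1+v_p(n)&\text{in the moving case,}\\
2e+2+v_p(n)&\text{in the fixed case.}
\end{cases}
\end{equation}

\subsection{The tower.}\label{sectower}

We now prove Theorem \ref{thmA}(1) and Theorem \ref{thmB}(1). Set
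\[
\Gamma_0:=\F_p,\qquad\Gamma_{i+1}:=\cL(\Gamma_i)\times\F_p,\qquad G:=\varprojlim\Gamma_i.
\]

A finite family of characters of open subgroups of $G$ is inflated from some $\Gamma_i$. It therefore lifts with the twist $G\to\cL(\Gamma_i)\to C$. Thus $G$ is $(1,e)$-cyclothymic. In the fixed case $C$ is trivial, so $(G,R)$ is $(1,e)$-cyclotomic.

By Lemma \ref{lemchar}, $p^a$ kills $G^\ab$. Define compatible homomorphisms $\phi_i:S_\infty\to\Gamma_i$ as follows. Take $\phi_0:=t_0$. Given $\phi_i$, lift it to $\cL(\Gamma_i)$ by Lemma \ref{lemtest}, and use $t_{i+1}$ on the new factor $\F_p$. In the limit, one gets a homomorphism $S_\infty\to G$ through which all the $t_i$ factor. Proposition \ref{propnolift} thus applies for every $n$, and formula \eqref{eqdepth} concludes the proof.

\begin{rem}
The proof of Lemma \ref{lemchar} works for any cocycle $x$. It thus applies to the preimage in $\cL(\Gamma)$ of any subgroup of $\Gamma$. Consequently, every open subgroup of $G$ has abelianization of finite exponent, and none of them maps onto $\Z_p$.
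\end{rem}

\subsection{Cohomological dimension two.}

A second kind of cover kills $H^3$, without affecting the properties used above.

\begin{lem}\label{lemK}
Let $\Gamma$ be a finite $p$-group. There is a surjection of finite $p$-groups $\cK(\Gamma)\to\Gamma$, with the following properties.
\begin{enumerate}
\item Inflation is zero on $H^3(\Gamma,\F_p)$.
\item Inflation is injective on $H^2(\Gamma,B)$, for every $\Gamma$-module $B$.
\item If $p^a$ kills $\Gamma^\ab$, then it kills $\cK(\Gamma)^\ab$.
\item Every homomorphism $S_1\to\Gamma$ lifts to $\cK(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{dem}
Properties (2), (3) and (4) are stable under composition. It is therefore enough to kill one class $\zeta\in H^3(\Gamma,\F_p)$. Let $\Lambda$ be the algebra of functions $\Gamma\to\F_p$, and set $J:=\Lambda/\F_p$. Since $\Lambda$ is induced, $\zeta$ is the image of some $\eta\in H^2(\Gamma,J)$ under the connecting map.

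Let $\Gamma':=(\Lambda\times\Lambda)\rtimes\Gamma$. The first two coordinates are classes in $H^1(\Gamma',\Lambda)$. Let $\pi\in H^2(\Gamma',\Lambda)$ be their cup-product, and let $\bar\pi\in H^2(\Gamma',J)$ be its image. Let
\[
1\to J\to\Gamma''\to\Gamma'\to1
\]
be an extension with class $\eta-\bar\pi$. On $\Gamma''$, the class $\eta$ equals $\bar\pi$, so it lifts to $\Lambda$. Hence $\zeta$ dies on $\Gamma''$.

Let $B$ be a $\Gamma$-module. A class in $H^2(\Gamma',B)$ restricts to a central extension of $\Lambda\times\Lambda$ by $B$. We claim:

\medskip
$(\ast)$ If this extension is abelian, and if the class dies on $\Gamma''$, then the class is zero.
\medskip

Indeed, by the five-term exact sequence, the class is $\varphi_*(\eta-\bar\pi)$ for some $\varphi\in\Hom_\Gamma(J,B)$. In the corresponding central extension, the commutator of $(\lambda,0)$ and $(0,1)$ is $\pm\varphi(\bar\lambda)$. Thus $\varphi=0$.

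Property (2) follows from $(\ast)$, and from the splitting of $\Gamma'\to\Gamma$.

For (3), let $\psi:\Gamma''\to\Q/\Z$ be a homomorphism. Then $p\psi$ is inflated from a character $\alpha$ of $\Gamma'$. The obstruction to dividing $\alpha$ by $p$ lies in $H^2(\Gamma',\F_p)$, and satisfies both assumptions of $(\ast)$. So $\alpha=p\alpha'$ for a character $\alpha'$ of $\Gamma'$, and $\psi-\alpha'$ is killed by $p$. In turn, $\alpha'$ is the sum of a character of $\Gamma$ and of one killed by $p$.

For (4), let $U$ be the kernel of $S_1\to\Gamma$. Since $S_1$ has cohomological dimension two, the pullback of $\eta$ lifts to $H^2(S_1,\Lambda)$. By Shapiro's Lemma, the ring $H^*(S_1,\Lambda)$ is a finite product of copies of $H^*(U,\F_p)$. Here $U\simeq\Z_p\rtimes\Z_p$ is a Demushkin group, so every element of $H^2(U,\F_p)$ is a cup-product of two characters. Our lift of $\eta$ is therefore the cup-product of two cocycles $S_1\to\Lambda$. These define a lift $S_1\to\Gamma'$, which kills $\eta-\bar\pi$. It then lifts to $\Gamma''$.
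\end{dem}

Let us prove Theorem \ref{thmA}(2). Work in the moving case, and set
\[
\Gamma_0:=\F_p^2,\qquad\Gamma_{i+1}:=\cK(\cL(\Gamma_i)),\qquad G:=\varprojlim\Gamma_i.
\]
As in section \ref{sectower}, $G$ is $(1,e)$-cyclothymic, $p^a$ kills $G^\ab$, and $(t_0,t_1):S_1\to\Gamma_0$ lifts to $G$. By Proposition \ref{propnolift}, $G$ is not $(1,e+1)$-smooth.

Moreover $H^3(G,\F_p)=0$. The group $G$ is not free, since $G^\ab$ is non-zero and has finite exponent. So $G$ has cohomological dimension two. In degree $n\geq2$, all obstructions to lifting then vanish, for any lift of the coefficients. One may take the Teichm\"uller lift recalled in the Appendix. Hence $G$ is $(n,e)$-smooth for all $n$.

\section{Cyclotomic pairs: an obstruction in depth $e+1$.}\label{secpairs}

In this section we work in the fixed case. A bar denotes reduction mod $p$. We shall construct a class of degree two that survives in the tower, and obstructs the lifts appearing in Theorem \ref{thmB}(2)(c).

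\subsection{Classes that survive.}

\begin{defi}
Let $\Gamma$ be a finite $p$-group. A finite $R[\Gamma]$-module $B$ is coflasque if $B^H$ is a free $R$-module, for every subgroup $H\subset\Gamma$.
\end{defi}

This property is preserved by inflation.

\begin{lem}\label{lemsurvive}
If $B$ is coflasque, then $H^2(\Gamma,B)\to H^2(\cL(\Gamma),B)$ is injective.
\end{lem}

\begin{dem}
Here $\cL(\Gamma)$ is an extension of $\Gamma$ by $pR^X$. Up to sign, its class $\delta$ is the obstruction to lifting $x$ to $R^X$. So $\delta$ dies in $H^2(\Gamma,R^X)$. The kernel of inflation consists of the classes $\varphi_*(\delta)$, for $\varphi\in\Hom_\Gamma(pR^X,B)$. It thus suffices to extend each such $\varphi$ equivariantly to $R^X$. On an orbit $\Gamma/H$, the map $\varphi$ is given by an element of $B^H$ killed by $p^{k-1}$. As $B^H$ is free, this element lies in $pB^H$, which provides the extension.
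\end{dem}

\subsection{A complex that exists only mod $p^k$.}

Let $E:=(\Z/p)^3$. Let $Z_{-1}$ be the augmentation ideal of $\Z_p[E]$. For $i=0,1,2,3$, choose exact sequences of $\Z_p[E]$-lattices
\[
0\to Z_i\to L_i\to Z_{i-1}\to0,
\]
where $L_i$ is a permutation lattice, and $L_i^H\to Z_{i-1}^H$ is onto for every $H\subset E$. One may take $L_i=\bigoplus_H\Z_p[E/H]\otimes Z_{i-1}^H$. Set $L_{-1}:=Z_{-1}$, and denote the composite maps by $d:L_i\to L_{i-1}$. Then $d^2=0$. The sequences remain exact mod any power of $p$.

\begin{lem}\label{lemnosection}
The surjection $\overline L_2\to\overline Z_1$ has no $E$-equivariant section.
\end{lem}

\begin{dem}
For a permutation lattice $L$, Shapiro's Lemma gives $H^1(E,L)=0$. It also shows that $p$ kills $H^i(E,L)$ for $i\geq2$, since subgroups of $E$ are elementary abelian. Thus $H^1(E,Z_{-1})\simeq\Z/p^3$ embeds in $H^2(E,Z_0)$, and the kernel of $H^2(E,Z_0)\to H^3(E,Z_1)$ is killed by $p$. So $p$ does not kill $H^3(E,Z_1)$, and $Z_1$ is not a direct summand of $L_2$.

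A section would give an idempotent of $\End_E(\overline L_2)$. This ring is the reduction of the finite $\Z_p$-algebra $\End_E(L_2)$, so the idempotent lifts. The image of the lift maps isomorphically onto $Z_1$, since it does so mod $p$. This is a contradiction.
\end{dem}

Let $Q:=\Z/p^k$ and $P:=E\times Q$. For an $E$-module $L$, viewed as a $P$-module, put $L[Q]:=L\otimes\Z_p[Q]$. The norm $\Nm:L\to L[Q]$ and the augmentation $\aug:L[Q]\to L$ satisfy $\aug\circ\Nm=p^k$.

\begin{defi}
For $i=1,2,3$, set $M_i:=L_i\oplus L_{i-1}[Q]\oplus L_{i-2}$. For $i=2,3$, define $D:M_i\to M_{i-1}$ by
\[
D(r,s,t):=(dr-\aug(s),\ \Nm(t)-ds,\ dt).
\]
Define the finite $P$-modules
\[
B:=\Ker(D:M_2/p^k\to M_1/p^k),\qquad V:=\Ker(D:\overline M_3\to\overline M_2).
\]
\end{defi}

Note that $M_3$ is a permutation lattice. A direct computation gives
\begin{equation}\label{eqD2}
D^2(r,s,t)=(-p^kt,0,0).
\end{equation}

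\begin{lem}\label{lemB}
The $R[P]$-module $B$ is coflasque.
\end{lem}

\begin{dem}
Let $H\subset P$. The maps $L_i\to Z_{i-1}$ are onto on $H$-invariants. So are the maps $L_i[Q]\to Z_{i-1}[Q]$, because $L[Q]^H$ is functorially a sum of copies of $L^{H\cap E}$. Permutation lattices have trivial $H^1$. Hence $H^1(H,Z)=0$, for $Z=Z_i$ or $Z=Z_i[Q]$ with $i\geq0$. For these lattices, $(Z/p^k)^H=Z^H/p^k$ is therefore free over $R$. It also follows that, for $i\geq1$, the maps above remain onto on $H$-invariants mod $p^k$.

An element of $B^H$ is an $H$-invariant triple $(r,s,t)$ mod $p^k$, with
\[
dt=0,\qquad ds=\Nm(t),\qquad dr=\aug(s).
\]
Given any $t\in(Z_0/p^k)^H$, the second equation has an invariant solution $s$. Any such solution satisfies $d\,\aug(s)=p^kt=0$, so the third equation has an invariant solution too. Thus $B^H$ is a successive extension of the free $R$-modules $(Z_0/p^k)^H$, $(Z_1[Q]/p^k)^H$ and $(Z_2/p^k)^H$.
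\end{dem}

\subsection{The obstruction.}

Let $\widetilde V\subset M_3/p^{k+1}$ be the preimage of $V$. On it, the map
\[
\Delta:=\tfrac1pD:\widetilde V\to M_2/p^k
\]
is well-defined and $P$-equivariant. Set $B':=D(M_2/p^k)\subset M_1/p^k$. By \eqref{eqD2}, $D\circ\Delta$ factors through the map
\[
o:V\to B',\qquad(r,s,t)\mapsto(-p^{k-1}t,0,0).
\]

\begin{defi}
Let $\chi:V\rtimes P\to V$ be the tautological cocycle. Let
\[
\xi\in H^2(V\rtimes P,B)
\]
be the image of $o\circ\chi$, under the connecting map of
\[
0\to B\to M_2/p^k\xrightarrow{D}B'\to0.
\]
\end{defi}

\begin{lem}\label{lemxi}
The class $\xi$ is non-zero.
\end{lem}

\begin{dem}
Otherwise, the class of $o\circ\chi$ lifts to $H^1(V\rtimes P,M_2/p^k)$. Restricting to $V$, one gets a $P$-equivariant homomorphism $h:V\to M_2/p^k$, with $Dh=o$. Since $pV=0$, we may write $h=p^{k-1}(h_1,h_2,h_3)$, where $(h_1,h_2,h_3):V\to\overline M_2$ is $P$-equivariant. The first component of $Dh=o$ reads
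\begin{equation}\label{eqh}
dh_1(w)-\aug(h_2(w))=-t,\qquad\text{for }w=(r,s,t)\in V.
\end{equation}

For $l\in\overline L_2$, the element $w(l):=(0,\Nm(l),dl)$ belongs to $V$, and is fixed by $Q$. So $h_2(w(l))\in\overline L_1[Q]$ is fixed by $Q$. It is therefore a norm, and its augmentation vanishes. By \eqref{eqh}, the $E$-equivariant endomorphism
\[
\Phi:\overline L_2\to\overline L_2,\qquad l\mapsto-h_1(w(l)),
\]
satisfies $d\Phi=d$.

Now let $l\in\overline Z_2$, and write $l=dl'$ with $l'\in\overline L_3$. Then $w':=(l',l\otimes1,0)$ belongs to $V$, and
\[
w(l)=\sum_{g\in Q}gw'.
\]
As $Q$ acts trivially on $\overline L_2$, one gets $\Phi(l)=-p^kh_1(w')=0$. Thus $\Phi$ induces a section of $\overline L_2\to\overline Z_1$, contradicting Lemma \ref{lemnosection}.
\end{dem}

We can now prove Theorem \ref{thmB}(2). Set
\[
\Gamma_0:=(V\rtimes P)\times\F_p^2,\qquad\Gamma_{i+1}:=\cK(\cL(\Gamma_i)),\qquad G:=\varprojlim\Gamma_i.
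\]
The group $\Gamma_0^\ab$ is killed by $p^k=p^a$, hence so is $G^\ab$. As before, $(G,R)$ is $(1,e)$-cyclotomic and $G$ has cohomological dimension two. This gives (a). The homomorphism $(t_0,t_1):S_1\to\F_p^2\subset\Gamma_0$ lifts to $G$, so Proposition \ref{propnolift} gives (b).

By Lemmas \ref{lemK}(2), \ref{lemsurvive}, \ref{lemB} and \ref{lemxi}, the class $\xi$ is non-zero in $H^2(G,B)$. View $\chi$ as a cocycle of $G$, with values in the permutation module $\overline M_3$. By Shapiro's Lemma, its class is a finite family of characters $\chi_i$ of open subgroups.

Suppose that they all lift to $\Z/p^{k+1}(\rho)$, where $\rho$ is trivial mod $p^k$. Then $\chi$ lifts to a cocycle $\widetilde\chi$ with values in $(M_3/p^{k+1})(\rho)$. These values lie in $\widetilde V(\rho)$. So $\Delta\circ\widetilde\chi$ is a cocycle with values in $(M_2/p^k)(\rho)=M_2/p^k$, and it lifts $o\circ\chi$. Hence $\xi$ vanishes in $H^2(G,B)$. This contradiction proves (c).

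\section{What next?}

Two points about the exact depth of failure are not settled here.

\begin{qu}
Is every $(1,1)$-smooth pro-$2$-group $(1,2)$-smooth?
\end{qu}

By Theorem \ref{thmA}, such a group need not be $(1,3)$-smooth. Our method does not reach depth two, because $(\Z/8)^\times$ has exponent two. Bounding the exponent of $G^\ab$ thus puts no restriction on twists with values in this group.

\begin{qu}
Let $(G,\Z/p^{e+1})$ be a $(1,e)$-cyclotomic pair. For which $f$ between $e+1$ and $2e+1$ must $G$ be $(1,f)$-smooth?
\end{qu}

Theorem \ref{thmB}(2)(c) shows that deepening the given cyclotomic module does not suffice to lift finite families of characters, already for $f=e+1$. It does not exclude twists that differ from that module mod $p^{e+1}$.

Finally, we make no claim that the term $v_p(n)$ in our bounds is necessary.

\section*{Appendix: cyclothymic groups are smooth.}

The following statement, and the strategy of its proof, are due to De Clercq and Florence \cite{DCF1}. We include it to keep this article self-contained.

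\medskip
\noindent{\bf Proposition.} \emph{A $(1,e)$-cyclothymic pro-$p$-group $G$ is $(1,e)$-smooth.}
\medskip

\begin{dem}
Let $V$ be an $\F_p$-vector space of dimension $d\geq1$. Put $r:=p^{d-1}$ and $X:=V^\vee\setminus\{0\}$. For $\varphi\in X$, set $\Pi_\varphi:=\prod_{\varphi(w)=1}w\in\Sym^r(V)$. We first check that
\begin{equation}\label{eqfrob}
v^r=-\sum_{\varphi\in X}\varphi(v)\,\Pi_\varphi,\qquad\text{for all }v\in V.
\end{equation}
For a hyperplane $H=\Ker(\varphi)$, the polynomial $P_H(T):=\prod_{h\in H}(T+h)$ is additive and vanishes on $H$. So $P_H(v)=\varphi(v)\Pi_\varphi$, and the right side of \eqref{eqfrob} equals $\sum_HP_H(v)$. The coefficients of $\sum_HP_H(T)$ are $\mathrm{GL}(V)$-invariant, of degree less than $r$. By Dickson's theorem \cite{Di}, $\Sym(V)$ has no non-zero homogeneous invariant of degree strictly between $0$ and $p^d-p^{d-1}$. The number of hyperplanes is $1$ mod $p$. Hence $\sum_HP_H(T)=T^r$, proving \eqref{eqfrob}.

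Let $A$ and $L$ be as in Definition \ref{defsmooth}. Represent $c\in H^1(G,L)$ by a cocycle with values in a finite $G$-stable subspace $V\subset L$, which we may assume non-zero. By \eqref{eqfrob}, the map $V\to L^{\otimes r}$, $v\mapsto v^{\otimes r}$, factors equivariantly through the map
\[
\F_p^X\to L^{\otimes r},\qquad[\varphi]\mapsto\Pi_\varphi.
\]
So the $(d-1)$-st Frobenius pullback of $c$ comes from a class in $H^1(G,\F_p^X)$. By assumption, this class lifts to $(\Z/p^{e+1})^X(\rho)$, for some $\rho$.

Let $\widetilde L$ be the Teichm\"uller lift of $L^{\otimes r}$ to $\W_{e+1}(A)$. It is obtained by applying the Teichm\"uller map to transition functions, and it comes with a $G$-equivariant set-theoretic section $\tau:L^{\otimes r}\to\widetilde L$. The map $[\varphi]\mapsto\tau(\Pi_\varphi)$ then lifts the Frobenius pullback of $c$ to $H^1(G,\widetilde L(\rho))$. Since $A$ is perfect, Frobenius pullback is invertible. Undoing it gives a lift of $c$.
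\end{dem}

\end{document}
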